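\documentclass[11pt]{article}
\usepackage[textwidth=160mm,textheight=215mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{Pseudo--Anosov mapping classes by counting crossings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe proved that if a mapping class $f$ moves a curve $a$ a distance greater than $4$ in the curve graph, then $\phi^{j}\circ f$ is pseudo--Anosov for almost every pure mapping class $\phi$ fixing $a$, once $|j|$ exceeds an explicit constant depending only on the surface. We give a short proof, with a smaller constant. The original argument rests on the Bounded Geodesic Image Theorem, Behrstock's inequality, a finiteness theorem for large projections, and an induction along an orbit in the curve graph. We replace all four by one elementary count of crossings between arcs.
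\end{abstract}

\section{Introduction}
Throughout, $S$ is an orientable surface of genus $g$ with $n$ punctures, Euler characteristic $\chi(S)$ and complexity $\xi(S)=3g+n-3>1$. Curves are essential, simple and closed, and $i(\cdot,\cdot)$ is the geometric intersection number. We write $Mod(S)$ for the mapping class group, $C(S)$ for the curve graph and $d_S$ for its metric. Two curves fill $S$ exactly when their distance is at least $3$. The stable length of $h\in Mod(S)$ is $\|h\|=\lim_{r\to\infty} d_S(x,h^r(x))/r$, for any curve $x$. By the Nielsen--Thurston classification \cite{FM}, if $h$ is not pseudo--Anosov then some curve has a finite orbit under $h$. We will produce pseudo--Anosov mapping classes by ruling out such orbits.

\subsection{Related results}
The following constructions are the closest to the subject of this paper.
\begin{itemize}
\item Thurston \cite{Thurston} and Penner \cite{Penner} obtained pseudo--Anosov mapping classes as products of Dehn twists along curves that fill.
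\item Long--Morton \cite{LM} composed a pseudo--Anosov mapping class $f$ of a closed surface with the powers of a Dehn twist $t_a$, and proved that only finitely many of the products fail to be pseudo--Anosov. Fathi \cite{Fathi} confined the exceptions to seven consecutive powers, assuming only that the $f$--orbit of $a$ fills.
\item Watanabe \cite{Watanabe} replaced $t_a$ by a general pure mapping class fixing $a$, under the hypothesis $d_S(a,f(a))>4$. This is the theorem that we reprove.
\item Large subsurface projections are also used to produce pseudo--Anosov mapping classes by Mangahas \cite{Recipe}, Bestvina--Bromberg--Kent--Leininger \cite{BBKL} and Aougab et al.\ \cite{ABD}. Like Watanabe, they bound distances in $C(S)$ from below by means of the Bounded Geodesic Image Theorem.
\end{itemize}

\subsection{Results}
A mapping class is \emph{pure} if it is a power of a Dehn twist on each annulus around some multicurve, and is pseudo--Anosov or the identity on each complementary piece. A \emph{domain} is an isotopy class of connected, essential, proper subsurfaces other than pairs of pants. Annuli are allowed. The projection $\pi_Y$ and the distance $d_Y$ of a domain $Y$ are recalled in \S\ref{projections}. Apart from the word ``rate'', the next definition comes from \cite{Watanabe}.

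\begin{definition}
Let $a\in C(S)$.
\begin{itemize}
\item $\mathcal Z_a$ is the set of domains $Y$ with $\pi_Y(a)=\emptyset$.
\item A domain $Y$ is \emph{loxodromic} for $\phi\in Mod(S)$, with \emph{rate} $k>0$, if $\phi(Y)=Y$ and
$$d_Y(x,\phi^j(x))\ge k|j|$$
for all $j\in\mathbb Z$ and all curves $x$ with $\pi_Y(x)\ne\emptyset$.
\item $\Phi_a$ is the set of pure mapping classes that fix $a$ and have a loxodromic domain. Taking $x=a$ shows that all their loxodromic domains belong to $\mathcal Z_a$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $f\in Mod(S)$ and $a\in C(S)$ satisfy $d_S(a,f(a))>4$. Then there is a finite set $\mathcal W\subseteq\mathcal Z_a$ with the following property. If $\phi\in\Phi_a$ has a loxodromic domain $Y\in\mathcal Z_a\setminus\mathcal W$ with rate $k$, then $\phi^j\circ f$ is pseudo--Anosov for all $|j|>19/k$.
\end{theorem}

\begin{remark}
Watanabe's theorem \cite[Theorem 1.3]{Watanabe} is this statement with the threshold $(M+14)/k(S)$. Here $M$ is the constant of Theorem \ref{BGIT}, taken with $5<M\le100$ \cite[Remark 2.9]{Watanabe}, and
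$$k(S)\ge\frac1{162\chi(S)^2+30|\chi(S)|-10n}$$
is a rate common to all loxodromic domains of pure mapping classes. As $19<M+14$, his theorem follows from the case $k=k(S)$ of Theorem \ref{main}. The numerical value of $k(S)$ plays no part in our argument. To keep the paper independent of \cite{Watanabe}, we check it in Lemma \ref{rate}.

The exceptional set is explicit. For $Y\in\mathcal Z_a$ put
$$\rho(Y):=\min\{d_Y(u,v)\mid u\in\pi_Y(f^{-1}(a)),\ v\in\pi_Y(f(a))\}.$$
We take $\mathcal W=\{Y\in\mathcal Z_a\mid\rho(Y)>3\}$. This is a subset of Watanabe's exceptional set, which is defined by $d_Y(f^{-1}(a),f(a))>3$.
\end{remark}

The two corollaries of Watanabe's theorem and the accompanying estimate of stable lengths \cite[Corollaries 1.5, 1.6 and Remark 1.7]{Watanabe} are also recovered.

\begin{corollary}\label{cor}
Let $f$ and $a$ be as in Theorem \ref{main}, let $Y$ be a loxodromic domain of $\phi\in\Phi_a$ with rate $k$, and let $h=\phi^j\circ f$.
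\begin{enumerate}
\item If $i(f(a),\partial Y)$ or $i(f^{-1}(a),\partial Y)$ exceeds $2\,i(f^{-1}(a),f(a))$, then $h$ is pseudo--Anosov for $|j|>19/k$.
\item If all vertices of some geodesic from $f^{-1}(a)$ to $f(a)$ have non--empty projection to $Y$, then $h$ is pseudo--Anosov for $|j|>(M+16)/k$.
\item If $|j|>(M+11+\rho(Y))/k$, then $d_S(a,f(a))-4\le\|h\|\le d_S(a,f(a))$.
\end{enumerate}
\end{corollary}

\subsection{Plan of the paper}
In \S\ref{background} we compare our approach with those of Fathi and Watanabe and recall the standard facts that we need. In \S\ref{key} we count crossings (Lemma \ref{average}) and deduce a criterion for being pseudo--Anosov (Proposition \ref{criterion}). Theorem \ref{main} and Corollary \ref{cor} follow in \S\ref{proof}. For the proof of Theorem \ref{main}, the only part of \S\ref{background} required is \S\ref{projections}.

\section{Background}\label{background}
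\subsection{Fathi's approach}
Let $h=t_a^j\circ f$, with $j$ outside a short interval. Fathi shows that if a measured foliation has positive intersection number with $a$, then a forward or a backward iterate of $h$ increases this number. That cannot happen at every point of a finite orbit. His estimate comes from intersection inequalities for Dehn twists, and it is remarked in \cite[\S2.2]{Watanabe} that the method does not appear to extend to partial pseudo--Anosov mapping classes.

\subsection{Watanabe's approach}
Watanabe proves instead that the stable length is positive. A triangle inequality provides one large subsurface projection, and an induction using Behrstock's inequality \cite{Behrstock} propagates it along the orbit of $a$. The following theorem then turns large projections into distance in $C(S)$.

\begin{theorem}[Bounded Geodesic Image Theorem \cite{MM,Webb}]\label{BGIT}
There is $M\le100$ such that, for every domain $Y$, a geodesic of $C(S)$ whose vertices all have non--empty projection to $Y$ has image of diameter at most $M$ in $C(Y)$.
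\end{theorem}

The finiteness of the exceptional set is quoted from Masur--Minsky \cite{MM} and Bestvina--Bromberg--Fujiwara \cite{BBF}. In the present paper Theorem \ref{BGIT} is used only for parts (2) and (3) of Corollary \ref{cor}, with the convention $M>5$. The other two results are not used.

\subsection{Our approach}
We return to Fathi's strategy and measure intersection with $\partial Y$ rather than with $a$. The inequality that this requires turns out to hold for every domain, without reference to Dehn twists. Its source is the observation that a large projection distance forces arcs in $Y$ to cross. The same observation underlies Leininger's proof of Behrstock's inequality, recorded in \cite{Growth}, and the proof of finiteness in \cite{BBF}. What we add is to average it over all the arcs of a curve, and to apply the result to an extremal curve of a finite orbit. The final triangle inequality, and the idea of discarding the domains in which $f^{-1}(a)$ and $f(a)$ are far apart, are Watanabe's.

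\subsubsection{Subsurface projections}\label{projections}
We follow \cite[\S2]{MM}. Fix a complete hyperbolic metric of finite area on $S$ and represent curves by geodesics. For a domain $Y$, let $\partial Y$ be the multicurve formed by its boundary curves; for an annulus this is the core. A curve $c$ \emph{crosses} $\partial Y$ if $i(c,\partial Y)>0$. Such a curve has \emph{strands} in $Y$, and each strand has one or two \emph{vertices} in the graph $C(Y)$.

\begin{itemize}
\item Suppose $Y$ is not an annulus. Then $C(Y)$ is its curve graph (the Farey graph if $\xi(Y)=1$). Realize $Y$ as a component of $S$ cut along $\partial Y$. The strands of $c$ are the arcs of $c$ in $Y$. They are essential, that is, not homotopic into the boundary. The vertices of an essential arc $\alpha$ are those boundary curves of a regular neighborhood of $\alpha\cup\partial Y$ that are essential and non--peripheral in $Y$.
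\item Suppose $Y$ is an annulus. Compactify the corresponding cover of $S$ to a closed annulus. The vertices of $C(Y)$ are the arcs joining its two boundary circles, up to isotopy fixing the endpoints, and arcs with disjoint interiors are adjacent. The strands of $c$ are its lifts that cross the core. Each strand is its own vertex.
\end{itemize}

The projection $\pi_Y(c)$ is the set of vertices of the strands of $c$. If $c$ does not cross $\partial Y$, then $\pi_Y(c)$ is $\{c\}$ when $c$ is a non--peripheral curve of $Y$, and is empty otherwise. We write $d_Y$ for the metric of $C(Y)$. For curves $x,y$ with non--empty projections, $d_Y(x,y)$ is the largest distance from a vertex of $\pi_Y(x)$ to a vertex of $\pi_Y(y)$. It satisfies the triangle inequality. The next lemma is standard.

\begin{lemma}\label{arcs}
Let $v$ and $u$ be vertices of strands $\alpha$ and $\sigma$ whose interiors cross $m$ times. Then $d_Y(v,u)\le 2m+2$, and $d_Y(v,u)\le m+1$ if $Y$ is an annulus. In particular, $d_Y(x,y)\le2$ if $x$ and $y$ cross $\partial Y$ and $i(x,y)=0$.
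\end{lemma}

\begin{proof}
The annular case is in \cite[\S2.4]{MM}. In the other case we allow arbitrary essential arcs. For $m=0$ the bound is \cite[Lemma 2.2]{MM}. For $m>0$ we use the usual surgery \cite{Hatcher}: follow $\sigma$ from an endpoint to its first crossing with $\alpha$, and continue along either half of $\alpha$. One of the two resulting arcs is essential, since $\alpha$ is homotopic to their concatenation. After a small push it misses $\alpha$ and crosses $\sigma$ fewer than $m$ times, so induction applies.
\end{proof}

\subsubsection{Loxodromic actions of pure mapping classes}
The only purpose of this lemma is to supply a numerical rate. Since $n\le|\chi(S)|+2$, it implies the lower bound on $k(S)$ quoted in the introduction.

\begin{lemma}\label{rate}
Every loxodromic domain $Y$ of a pure mapping class $\phi$ has rate $1/(18\chi(S)^2+6|\chi(S)|)$.
\end{lemma}

\begin{proof}
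Let $\tau$ be the stable length of $\phi$ on $C(Y)$. It is positive, because $Y$ is loxodromic and the projection of a curve has diameter at most $2$. By subadditivity, $d_Y(v,\phi^j(v))\ge\tau|j|$ for every vertex $v$. So it suffices to bound $\tau$ from below.

If $Y$ is not an annulus, then $\phi$ is pseudo--Anosov on $Y$, which we view as a surface with at least one puncture and with $|\chi(Y)|\le|\chi(S)|$. When $\xi(Y)\ge2$, Gadre--Tsai \cite[Theorem 5.1]{GT} give $\tau>1/(18\chi(Y)^2+6|\chi(Y)|)$. When $\xi(Y)=1$, the stable length on the Farey graph is a positive integer \cite{BKKS}.

If $Y$ is an annulus, its core is fixed by $\phi$ and can be included among the reducing curves \cite{Ivanov}. Lift $\phi$ to the compactified annular cover. If $\phi$ is the identity on the piece adjacent to one side of the core, the lift fixes a point of the boundary circle on that side. If $\phi$ is pseudo--Anosov on that piece, the lift permutes the $q$ ideal vertices of the crown between the core and the stable lamination. This crown has area $q\pi$, so $q\le2|\chi(S)|$. Hence the lift of some $\phi^s$ with $1\le s\le4\chi(S)^2$ fixes a point on each boundary circle. It acts on the arcs joining these two points by a whole number of twists. Thus $s\tau$ is an integer, and $\tau\ge1/(4\chi(S)^2)$.
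\end{proof}

\section{Construction}
\subsection{The key tool}\label{key}
Everything rests on the following fact: a curve that meets $x$ no more often than it meets $\partial Y$ is close to $x$ in $C(Y)$.

\begin{lemma}\label{average}
Let $Y$ be a domain and $c$ a curve with $N:=i(c,\partial Y)>0$. There are $v_1,\dots,v_N\in\pi_Y(c)$ such that, for every curve $x$ crossing $\partial Y$ and every $u\in\pi_Y(x)$,
$$\frac1N\sum_{t=1}^N d_Y(v_t,u)\le2+\frac{4\,i(c,x)}{N}.$$
\end{lemma}

\begin{proof}
At each of the $N$ points of $c\cap\partial Y$ choose a strand $\alpha_t$ of $c$ that ends there or, if $Y$ is an annulus, that crosses the core there. Let $v_t$ be a vertex of $\alpha_t$. Let $\sigma$ be a strand of $x$ with vertex $u$, and let $m_t$ be the number of crossings of $\alpha_t$ with $\sigma$.

If $Y$ is not an annulus, each strand has been chosen at most twice. So $\sum m_t\le2\,i(c,x)$, and Lemma \ref{arcs} gives the result.

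If $Y$ is an annulus, Lemma \ref{arcs} reduces us to showing that $\sum m_t\le N+i(c,x)$. Lift the core and $\sigma$ to crossing geodesics $B$ and $X$ of $\mathbb H^2$, and let $\beta$ and $\gamma$ generate their stabilizers in $\pi_1(S)$. Then $\sum m_t$ is the number of lifts of $c$ that cross both $B$ and $X$. The lifts crossing $B$ form $N$ orbits under $\langle\beta\rangle$, and those crossing $X$ form $i(c,x)$ orbits under $\langle\gamma\rangle$. We divide the lifts crossing both into two kinds.
\begin{itemize}
\item \emph{Those that cross $\gamma B$ lie in distinct $\langle\beta\rangle$--orbits.} Otherwise one lift would cross the three disjoint geodesics $B$, $\gamma B$ and $\beta^p\gamma B$ for some $p\ne0$, and one of the three would separate the other two. This is impossible, as the last two lie on the same side of $B$ and at the same distance from it.
\item \emph{Those that miss $\gamma B$ lie in distinct $\langle\gamma\rangle$--orbits.} Indeed, suppose $L$ and $\gamma^pL$ both cross $B$, with $p\ge1$. Then $\gamma^pL$ crosses $B$ and $\gamma^pB$. So it crosses $\gamma B$, which either equals $\gamma^pB$ or separates it from $B$.
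\end{itemize}
There are therefore at most $N$ lifts of the first kind and at most $i(c,x)$ of the second.
\end{proof}

\begin{proposition}\label{criterion}
Let $Y$ be a domain, $b$ a curve of $\partial Y$, and $h\in Mod(S)$. If $d_S(b,h(b))\ge3$ and $d_Y(h^{-1}(b),h(b))>12$, then $h$ is pseudo--Anosov.
\end{proposition}

\begin{proof}
Write $N(c)=i(c,\partial Y)$. Every curve $c$ satisfies
\begin{equation}\label{shift}
i(c,h^{\pm1}(b))=i(h^{\mp1}(c),b)\le N(h^{\mp1}(c)).
\end{equation}
Suppose $N(c)>0$, and take the vertices $v_t$ of Lemma \ref{average}. For $u\in\pi_Y(h^{-1}(b))$ and $w\in\pi_Y(h(b))$, average the inequality $d_Y(u,w)\le d_Y(v_t,u)+d_Y(v_t,w)$ over $t$. This gives
$$12<d_Y(h^{-1}(b),h(b))\le4+4\cdot\frac{N(h(c))+N(h^{-1}(c))}{N(c)},$$
and so
\begin{equation}\label{convex}
N(h(c))+N(h^{-1}(c))>2N(c)\qquad\text{whenever }N(c)>0.
\end{equation}
If $h$ is not pseudo--Anosov, some curve has a finite orbit. Choose $c$ in this orbit with $N(c)$ maximal. By \eqref{convex} the maximum is $0$. By \eqref{shift}, $c$ then misses both $b$ and $h(b)$, contrary to $d_S(b,h(b))\ge3$.
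\end{proof}

\subsection{The main theorem}\label{proof}
Let $d_S(a,f(a))\ge5$, let $Y\in\mathcal Z_a$, and let $b$ be a curve of $\partial Y$. Then $i(a,b)=0$, so $f^{\pm1}(a)$ and $f(b)$ are at distance at least $3$ from $b$ and cross $\partial Y$. In particular $\rho(Y)$ is defined.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal W=\{Y\in\mathcal Z_a\mid\rho(Y)>3\}$. For $Y\in\mathcal W$, apply Lemma \ref{average} with $c=f(a)$ and $x=f^{-1}(a)$. The average is at least $4$, so
\begin{equation}\label{finite}
i(f(a),\partial Y)\le2\,i(f^{-1}(a),f(a)).
\end{equation}
Also $i(a,\partial Y)=0$. As $a$ and $f(a)$ cut $S$ into discs and once--punctured discs, only finitely many multicurves satisfy these two bounds. Each of them is the boundary of finitely many domains, so $\mathcal W$ is finite.

Now let $Y$ be a loxodromic domain of $\phi\in\Phi_a$ with rate $k$, let $b$ be a curve of $\partial Y$, and put $h=\phi^j\circ f$. Since $h^{-1}(a)=f^{-1}(a)$, we have $d_S(a,h(a))=d_S(a,f(a))$. Hence
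\begin{equation}\label{far}
d_S(b,h(b))\ge d_S(a,f(a))-2\ge3.
\end{equation}
Moreover $i(f(b),f(a))=0$ and $i(h^{-1}(b),f^{-1}(a))=0$, so Lemma \ref{arcs} gives $d_Y(f(b),h^{-1}(b))\le2+\rho(Y)+2$. On the other hand $h(b)=\phi^j(f(b))$, so $d_Y(f(b),h(b))\ge k|j|$. Therefore
\begin{equation}\label{large}
d_Y(h^{-1}(b),h(b))\ge k|j|-\rho(Y)-4.
\end{equation}
If $Y\notin\mathcal W$ and $k|j|>19$, the right side exceeds $12$, and $h$ is pseudo--Anosov by Proposition \ref{criterion}.
\end{proof}

The inequalities \eqref{far} and \eqref{large} hold whether or not $Y$ lies in $\mathcal W$, and they also yield the corollary.

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The roles of $f(a)$ and $f^{-1}(a)$ can be exchanged in the proof of \eqref{finite}. So either hypothesis implies $Y\notin\mathcal W$.

(2) Theorem \ref{BGIT} gives $\rho(Y)\le M$. Now use \eqref{far}, \eqref{large} and Proposition \ref{criterion}.

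(3) The triangle inequality gives $\|h\|\le d_S(a,h(a))=d_S(a,f(a))$. For the lower bound, note that \eqref{large} gives $d_Y(h^{-1}(b),h(b))>M+7>12$, so \eqref{convex} holds. Since $N(b)=0<N(h(b))$, the sequence $N(h^r(b))$, $r\ge0$, is therefore increasing. Fix $r\ge1$ and let $c=h^r(b)$. By \eqref{shift} we have $i(c,h(b))\le N(c)$. By Lemma \ref{average}, every vertex of $\pi_Y(h(b))$ is then within $6$ of some vertex of $\pi_Y(c)$, and so $d_Y(h^{-1}(b),h^r(b))>M$. By Theorem \ref{BGIT}, a geodesic from $h^{-1}(b)$ to $h^r(b)$ has a vertex with empty projection to $Y$. That vertex is within distance $1$ of $b$, so
$$d_S(b,h^{r+1}(b))=d_S(h^{-1}(b),h^r(b))\ge d_S(b,h(b))+d_S(b,h^r(b))-2.$$
Summing over $r$ and using \eqref{far}, we obtain $\|h\|\ge d_S(b,h(b))-2\ge d_S(a,f(a))-4$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABD} T. Aougab, H. Bray, S. Dowdall, H. Hoganson, S. Maloni and B. Whitfield, \emph{Constructing reducibly geometrically finite subgroups of the mapping class group}, Groups Geom. Dyn. (2026); arXiv:2501.13234.
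\bibitem{BKKS} H. Baik, C. Kim, S. Kwak and H. Shin, \emph{On translation lengths of Anosov maps on the curve graph of the torus}, Geom. Dedicata 214 (2021); arXiv:1908.00472.
\bibitem{Behrstock} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
\bibitem{BBKL} M. Bestvina, K. Bromberg, A. Kent and C. Leininger, \emph{Undistorted purely pseudo-Anosov groups}, J. Reine Angew. Math. 760 (2020).
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{Fathi} A. Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. 87 (1987).
\bibitem{GT} V. Gadre and C.-Y. Tsai, \emph{Minimal pseudo-Anosov translation lengths on the complex of curves}, Geom. Topol. 15 (2011); constants as in arXiv:1101.2692.
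\bibitem{Hatcher} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).
\bibitem{Ivanov} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.
\bibitem{LM} D. Long and H. Morton, \emph{Hyperbolic 3-manifolds and surface automorphisms}, Topology 25 (1986).
\bibitem{Growth} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010).
\bibitem{Recipe} J. Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. 135 (2013).
\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem{Penner} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).
\bibitem{Thurston} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).
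\bibitem{Watanabe} Y. Watanabe, \emph{Pseudo-Anosov mapping classes from pure mapping classes}, arXiv:1611.05119.
\bibitem{Webb} R. Webb, \emph{Uniform bounds for bounded geodesic image theorems}, J. Reine Angew. Math. 709 (2015).
\end{thebibliography}

\end{document}
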